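\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\title[Sharp Favard length of random Cantor sets: a short proof]{A short proof of the sharp Favard length asymptotics for random Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Shmerkin and Suomala proved that the Favard length of the $n$th step of a one-dimensional uniform grid random fractal is asymptotic to an explicit multiple of $1/n$, in expectation and almost surely, unless the model is degenerate, in which case it has order $(\log n)/n$. We give a short proof of these results. Both regimes follow from one estimate for the expected length of a single projection, which we obtain by summing two one-step inequalities for a Laplace transform. The proof also gives error terms, and the leading constant in the degenerate case.
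\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Favard length of random Cantor sets}

Write $\proj_\theta x=x\cdot(-\sin\theta,\cos\theta)$ for $x\in\R^2$, and $|\cdot|$ for length. The \emph{Favard length} of a compact set $S\subset\R^2$ is
\[
\Fav(S)=\int_0^\pi|\proj_\theta S|\,d\theta\,.
\]
By a theorem of P.~Mattila \cite{Mattila}, if $S$ has positive length, then its $r$-neighborhood $S(r)$ has Favard length at least a constant times $1/\log(1/r)$. Y.~Peres and B.~Solomyak \cite{PS} found a random Cantor set that attains this rate in expectation. S.~Zhang \cite{Zhang} and D.~Vardakis and A.~Volberg \cite{VV} did the same for constructions with randomly rotated discs. For the deterministic four-corner Cantor set the decay is slower, as M.~Bateman and A.~Volberg \cite{BV} showed.

A.~Chang, P.~Shmerkin and V.~Suomala \cite{CSS} proved that Mattila's rate is attained almost surely. For all uniform grid models they determined the order of decay, and for the non-degenerate ones they found the exact asymptotics. More recently, A.~Chang, D.~D\k{a}browski and G.~Del~Nin \cite{CDD} obtained estimates, sharp up to constants, for non-homogeneous disc models.

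The purpose of this note is to give a simpler, self-contained proof of the main theorems of \cite{CSS}.

\subsection{Main results}

Fix an integer $L\ge2$, and let $\cD_1$ be the family of the $L^2$ closed grid squares of side $1/L$ in $S_0=[0,1]^2$. A \emph{uniform grid model} is the law of a random subfamily $\cS_1\subset\cD_1$ such that
\[
\P[Q\in\cS_1]=1/L\qquad\text{for every }Q\in\cD_1\,.
\]
The dependence between different squares is arbitrary. Iterating this choice independently inside the chosen squares produces families $\cS_n$ of squares of side $L^{-n}$. Let $S_n$ be the union of $\cS_n$, and $S=\bigcap_nS_n$. The martingale $Z_n=L^{-n}\#\cS_n$ has an almost sure limit $Z$. For \emph{Ahlfors-regular} models, those with $\#\cS_1\equiv L$, we have $Z=1$.

The model is \emph{vertically} (respectively \emph{horizontally}) \emph{degenerate} if $\cS_1$ almost surely has exactly one square in every column (respectively row). It is \emph{non-degenerate} if neither holds. Put $\ell(\theta,t)=\proj_\theta^{-1}(t)$ and
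\[
V(\theta)=\int_\R\Var\bigl(L|\ell(\theta,t)\cap S_1|\bigr)\,dt\,.
\]

\begin{theorem}\label{thm:mean}
Consider a uniform grid model.
\begin{enumerate}
\item If it is non-degenerate, then $\inf V>0$ and $n\,\E|\proj_\theta S_n|=2/V(\theta)+O(n^{-1/2})$ uniformly in $\theta$. Hence
\[
n\,\E\Fav(S_n)=\int_0^\pi\frac2{V(\theta)}\,d\theta+O(n^{-1/2})\,.
\]
\item If it is degenerate, then $n\,\E\Fav(S_n)=c\log n+O(1)$, where $c>0$ is given by \eqref{eq:c}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:as}
For every uniform grid model, almost surely,
\[
\lim_{n\to\infty}\frac{\Fav(S_n)}{\E\Fav(S_n)}=\lim_{r\downarrow0}\frac{\Fav(S(r))}{\E\Fav(S(r))}=Z\,.
\]
If the model is non-degenerate, then almost surely
\[
\lim_{n\to\infty}n\Fav(S_n)=\lim_{r\downarrow0}\log_L(1/r)\Fav(S(r))=Z\int_0^\pi\frac2{V(\theta)}\,d\theta\,.
\]
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{CSS}, and also their versions without Ahlfors regularity (Theorems 4.1, 4.2, 5.1 and Corollary 5.2 there). The error terms and the constant $c$ appear to be new. Theorem \ref{thm:mean} is obtained by integrating the following estimate, which makes no distinction between degenerate and non-degenerate models.

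\begin{theorem}\label{thm:key}
There is a constant $C$, depending only on $L$, such that for every uniform grid model, every $\theta$ and every $n$,
\[
-C\log\bigl(2+nV(\theta)\bigr)\le\frac1{\E|\proj_\theta S_n|}-\frac{nV(\theta)}2\le C\sqrt{1+nV(\theta)}\,.
\]
\end{theorem}

\subsection{Ideas of proof and relation to earlier arguments}

The squares of $\cS_n$ that meet a given line form a critical branching process with a continuum of types, a point of view that goes back to \cite{PS}. Theorem \ref{thm:key} is thus a version of Kolmogorov's estimate for the survival probability. The proof in \cite{CSS} conditions on the first square that meets the line and studies the digits of that square. It needs an a priori bound of order $1/n$, large deviation estimates for frequencies of words, and several exceptional sets of lines and squares. Degenerate models require two further arguments, one for each bound.

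We follow instead the generating function proof of Kolmogorov's estimate, in which the reciprocal of the survival probability grows by about half the offspring variance in each generation (see \cite{KNS,Kersting}). Fix $\theta$ and $\lambda>0$, and put
\[
\phi(t)=|\ell(\theta,t)\cap S_0|\,,\qquad u_n(t)=-\log\E\exp\bigl(-\lambda L^n|\ell(\theta,t)\cap S_n|\bigr)\,.
\]
There are two natural ``reciprocals'' of the function $u_n$, and each gives one half of Theorem \ref{thm:key}.
\begin{itemize}
\item For small $\lambda$, the quantity $\int\phi^2/u_n$ grows by at most about $V/2$ per step. This comes from the Cauchy--Schwarz inequality.
\item For every $\lambda$, the quantity $1/\int u_n$ grows by at least $V/2$ per step, up to an error that telescopes. This comes from Jensen's inequality.
\end{itemize}
The second step needs to know that $u_n$ is close to a multiple of $\phi$. Closeness of the primitives is enough, and this holds because a line crosses at most $2L-1$ of the $L^2$ squares. No line has to be treated as exceptional.

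Several ingredients have precedents. Recursions between consecutive generations give upper bounds, up to constants, for the disc models of \cite{Zhang,VV,CDD}. The quantity $\phi^2/u_n$ plays the role of the effective resistance in the estimates of R.~Lyons \cite{Lyons} and P.~Marchal \cite{Marchal} for independent percolation on trees. Lemma \ref{lem:jensen} is a case of the Gibbs variational inequality, and the contraction in Lemma \ref{lem:shape} is in the spirit of Hutchinson's construction of self-similar measures \cite{Hutchinson}. For the almost sure statements we keep the strategy of \cite[Section 3]{CSS}, including its use of a convexity argument of Bongers \cite{Bongers}, but replace the tail bounds by a single $L^1$ estimate.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:as} passes from expectations to almost sure limits, for the whole class of stochastically self-similar fractals considered in \cite{CSS}. Section \ref{sec:key}, which is independent of Section \ref{sec:as}, proves Theorem \ref{thm:key}. In Section \ref{sec:sharp} we locate the zeros of $V$ and deduce Theorems \ref{thm:mean} and \ref{thm:as}.

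\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constant $C$ may depend on the model, except in Section \ref{sec:key}, where it depends only on $L$. Integrals without limits are over $t\in\R$. Relations between functions of $t$ are meant almost everywhere, so lines through vertices of grid squares can be ignored. We set $0/0=0$.

\subsection{Stochastically self-similar fractals}\label{subsec:general}

Let $S_0\subset\R^2$ be a finite union of compact connected sets with non-empty interior, and let $L>1$ be real. Let $\cS_1$ be a random family of translates of $L^{-1}S_0$ contained in $S_0$, such that $\#\cS_1$ is bounded and has mean $L$. Independent iteration gives families $\cS_n$ of \emph{pieces}, counted with multiplicity, and we define $S_n$, $S$, $Z_n$ and $Z$ as before. Uniform grid models are a special case.

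For $Q\in\cS_k$ and $n\ge k$, let $S_n^Q$ be the union of the descendants of $Q$ in $\cS_n$. Given $\cS_k$, the sequences $(S^Q_{k+n})_{n\ge0}$, $Q\in\cS_k$, are independent copies of $(S_n)_{n\ge0}$, scaled by $L^{-k}$ and translated.

The numbers $\#\cS_n$ form a supercritical Galton--Watson process. Let $g$ be its offspring generating function and $q$ its extinction probability. We recall the standard facts that $g(q)=q$, $g'(q)<1$ and $\P[\cS_k=\varnothing]=g^{\circ k}(0)$; see \cite[Chapter 5]{LP}. Since $g$ is convex, they give
\begin{equation}\label{eq:late}
\P[S_k\ne\varnothing,\ S=\varnothing]=q-g^{\circ k}(0)\le g'(q)^k\,.
\end{equation}

\section{Almost sure limits from expected decay}\label{sec:as}

In this section the model is as in Section \ref{subsec:general}. Write $F_n=\Fav(S_n)$, $\mu_n=\E F_n$ and $n(r)=\lfloor\log_L(1/r)\rfloor$. The sequences $F_n$ and $\mu_n$ are non-increasing, and $\mu_n>0$.

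\begin{theorem}[{cf.\ \cite[Theorem 3.1]{CSS}}]\label{thm:transfer}
Suppose that $\mu_n\lesssim\mu_{2n}$. Then $F_n/\mu_n\to Z$ almost surely. Moreover, as $r\downarrow0$, we have $\Fav(S(r))/\mu_{n(r)}\to Z$ almost surely and $\E\Fav(S(r))/\mu_{n(r)}\to1$.
\end{theorem}

\begin{lemma}[Regularity of the mean]\label{lem:reg}
If $\mu_n\lesssim\mu_{2n}$, then $\mu_n\gtrsim n^{-b}$ for some $b$, and $\mu_n-\mu_{n+k}\lesssim k\mu_n/n$ for all $n,k\ge1$. In particular, $\mu_{n'}/\mu_n\to1$ if $n\to\infty$ and $n'/n\to1$.
\end{lemma}

\begin{proof}
The first bound follows by iterating the hypothesis. For the second, note that
\[
\proj_\theta S_{n+1}\setminus\proj_\theta S_{n+2}\subset\bigcup_{Q\in\cS_1}\bigl(\proj_\theta S^Q_{n+1}\setminus\proj_\theta S^Q_{n+2}\bigr)\,.
\]
Taking expected lengths and integrating in $\theta$ shows that $\mu_n-\mu_{n+1}$ is non-increasing. Hence $\mu_n-\mu_{n+k}\le k(\mu_n-\mu_{n+1})\le(2k/n)\mu_{\lfloor n/2\rfloor}\lesssim k\mu_n/n$.
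\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $U=\sum_{Q\in\cS_k}\Fav(S^Q_{n+k})$. Given $\cS_k$, this is a sum of $L^kZ_k$ independent copies of $L^{-k}F_n$, so it has mean $Z_k\mu_n$ and variance $O(Z_kL^{-k})$. Also $U\ge F_{n+k}$, and therefore $\E|U-F_{n+k}|=\mu_n-\mu_{n+k}$. By Lemma \ref{lem:reg},
\[
\E\left|\frac{F_{n+k}}{\mu_n}-Z_k\right|\lesssim\frac kn+n^bL^{-k/2}\,.
\]
For $n=k^3$ the right-hand side is summable in $k$. Thus $F_{n_k}/\mu_{n_k}\to Z$ almost surely along $n_k=k^3+k$. Since $F_n$ and $\mu_n$ are monotone and $\mu_{n_{k+1}}/\mu_{n_k}\to1$, the whole sequence converges.

Now let $r$ be small, $n=n(r)$ and $k=\lceil\sqrt n\rceil$. Let $N_n$ count the pieces of $\cS_{n+k}$ whose progeny reaches generation $n+2k$ but later dies out. Then
\begin{equation}\label{eq:nbhd}
F_{n+2k}-O(L^{-n-k}N_n)\le\Fav(S(r))\le\bigl(1+O(L^{-k})\bigr)F_{n-k}\,.
\end{equation}
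The first inequality holds because a piece of $\cS_{n+k}$ with infinite progeny meets $S$ and has diameter less than $r$. The second holds because each component of $\proj_\theta S_{n-k}$ has length $\gtrsim L^{k-n}$, and passing to the $r$-neighborhood adds at most $2r\le2L^{-n}$ to it. By \eqref{eq:late}, $\E[L^{-n-k}N_n]/\mu_n\lesssim n^bg'(q)^{\sqrt n}$, which is summable. So $L^{-n-k}N_n=o(\mu_n)$ almost surely and in expectation. Divide \eqref{eq:nbhd} by $\mu_n$ and use Lemma \ref{lem:reg} to finish.
\end{proof}

\section{Expected length of a single projection}\label{sec:key}

In this section we prove Theorem \ref{thm:key}. We fix a uniform grid model and a direction $\theta$, and omit $\theta$ from the notation.

\subsection{The recursion}

Put
\[
W_n(t)=L^n|\ell(t)\cap S_n|\,,\qquad\phi=W_0\,,\qquad W=W_1\,,\qquad a_n=\E|\proj S_n|=\int\P[W_n>0]\,.
\]
Then $V=\int\Var W$ and $0\le W\le K:=2L$. By uniformity, $\E W_n=\phi$. The function $\phi$ vanishes outside the interval $I=\proj S_0$ and is concave on $I$. We have $\int\phi=1$, $1\le\max\phi\le\sqrt2$ and $0<a_n\le|I|\le\sqrt2$.

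For $Q\in\cD_1$ let $z_Q$ be the projection of its lower left corner. For a function $f$ vanishing outside $I$, let $f_Q(t)=f(L(t-z_Q))$, and define
\[
Xf=\sum_{Q\in\cS_1}f_Q\,,\qquad Mf=\E[Xf]=\frac1L\sum_{Q\in\cD_1}f_Q\,.
\]
Since $\phi_Q(t)=L|\ell(t)\cap Q|$, we have $X\phi=W$ and $M\phi=\phi$. Also $\int Mf=\int f$.

For a parameter $\lambda>0$, to be chosen separately for each bound, define
\[
u_n=-\log\E e^{-\lambda W_n}\,,\qquad m_n=\int u_n\,,\qquad\delta_n=m_n-m_{n+1}\,.
\]
Since $\E W_n=\phi$, the function $u_n$ is positive exactly where $\phi$ is.

\begin{lemma}\label{lem:rec}
We have $u_0=\lambda\phi$ and $u_{n+1}=-\log\E e^{-Xu_n}$. The functions $Mu_n-u_{n+1}$ and $u_n-u_{n+1}$ are non-negative, and both have integral $\delta_n$.
\end{lemma}

\begin{proof}
Given $\cS_1$, the variable $W_{n+1}(t)$ is a sum of independent variables distributed as $W_n(L(t-z_Q))$, $Q\in\cS_1$. Hence $\E[e^{-\lambda W_{n+1}}\mid\cS_1]=e^{-Xu_n}$, which gives the recursion. Jensen's inequality gives $u_{n+1}\le Mu_n$. In particular $u_1\le Mu_0=u_0$, and as the recursion preserves order, $u_{n+1}\le u_n$ for all $n$. Finally, $\int Mu_n=m_n$.
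\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:cs}
Let $Y$ and $R$ be random variables taking finitely many values, with $0\le Y\le\kappa\le1/4$ and $\E Y>0$. Suppose that $R=0$ whenever $Y=0$. Then
\[
\frac{(\E R)^2}{-\log\E e^{-Y}}\le\E\frac{R^2}Y+\Bigl(\frac12+2\kappa\Bigr)\Var R\,.
\]
\end{lemma}

\begin{proof}
Let $y=\E Y$, $\sigma^2=\Var Y$ and $T=1-\frac12(Y-y)$. Then $\E R=\E[RT]+\frac12\Cov(R,Y)$. Applying Cauchy--Schwarz to each term, and then to the sum of the two, gives
\[
(\E R)^2\le\Bigl(\E\frac{R^2}Y+\frac{\Var R}{2-4\kappa}\Bigr)\Bigl(\E[YT^2]+\bigl(\tfrac12-\kappa\bigr)\sigma^2\Bigr)\,.
\]
Here $1/(2-4\kappa)\le\frac12+2\kappa$, and $\E[YT^2]=y-\sigma^2+\frac14\E[Y(Y-y)^2]\le y-\sigma^2+\frac\kappa4\sigma^2$. So the second factor is at most
\[
y-\tfrac12\bigl(1+\tfrac32\kappa\bigr)\sigma^2\le y-\tfrac12e^\kappa\sigma^2\le y-\bigl(\E e^{y-Y}-1\bigr)\le-\log\E e^{-Y}\,,
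\]
where the middle step uses $e^x\le1+x+\frac12e^\kappa x^2$ for $x\le\kappa$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $1/a_n\le nV/2+O(\sqrt{1+nV})$.
\end{proposition}

\begin{proof}
Let $\kappa=\frac14(1+nV)^{-1/2}$ and $\lambda=\kappa/K$. For $j\ge0$ and $t$ with $\phi(t)>0$, apply Lemma \ref{lem:cs} with $Y=Xu_j(t)$ and $R=W(t)$. This is allowed since $u_j\le\lambda\phi$, so that $Y\le\lambda W(t)\le\kappa$. By Cauchy--Schwarz, $W^2=(X\phi)^2\le Xu_j\cdot X(\phi^2/u_j)$. Therefore
\[
\frac{\phi^2}{u_{j+1}}\le M\Bigl(\frac{\phi^2}{u_j}\Bigr)+\Bigl(\frac12+2\kappa\Bigr)\Var W\,.
\]
Integrating in $t$ and iterating from $\int\phi^2/u_0=1/\lambda$, we get
\[
\int\frac{\phi^2}{u_n}\le\frac K\kappa+\Bigl(\frac12+2\kappa\Bigr)nV=\frac{nV}2+O(\sqrt{1+nV})\,.
\]
Now $\P[W_n>0]\ge1-e^{-u_n}\ge u_n/(1+u_n)$. Since $\int\phi=1$, Cauchy--Schwarz gives
\[
\frac1{a_n}\le\int\frac{\phi^2}{\P[W_n>0]}\le\int\frac{\phi^2}{u_n}+\int\phi^2\le\int\frac{\phi^2}{u_n}+\sqrt2\,.\qedhere
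\]
\end{proof}

\subsection{The upper bound}

The next lemma lets us replace $u_n$ by $m_n\phi$ at a cost proportional to the mass lost in one step. The implied constant does not depend on $\lambda$.

\begin{lemma}\label{lem:shape}
We have $\int\Cov(Xu_n,W)=m_nV+O(\delta_n)$.
\end{lemma}

\begin{proof}
Let $h=u_n-m_n\phi$, and let $H(t)=\int_{-\infty}^th$ be its primitive. As $\int h=0$, the function $H$ vanishes outside the interior of $I$. So $H_Q(t)=0$ unless $\ell(t)$ meets the interior of $Q$, and for each $t$ there are at most $2L-1$ such squares $Q\in\cD_1$. The primitive of $h_Q$ is $H_Q/L$. Thus the primitives of $Xh$ and $Mh$ satisfy
\[
|L^{-1}XH|\le2\|H\|_\infty\,,\qquad|L^{-1}MH|\le\frac{2L-1}{L^2}\|H\|_\infty\le\frac34\|H\|_\infty\,.
\]
By Lemma \ref{lem:rec}, $h-Mh=(u_n-u_{n+1})-(Mu_n-u_{n+1})$ is a difference of two non-negative functions of integral $\delta_n$, so its primitive is bounded by $\delta_n$. Hence $\|H\|_\infty\le\delta_n+\frac34\|H\|_\infty$, that is, $\|H\|_\infty\le4\delta_n$.

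The function $W-\phi=X\phi-\phi$ has total variation at most $2\sqrt2(L^2+1)$. Integrating by parts,
\[
\int\Cov(Xh,W)=\E\int Xh\cdot(W-\phi)=O(\delta_n)\,.
\]
Since $Xu_n=m_nW+Xh$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:jensen}
Let $Y$ and $R$ be bounded random variables with $0\le R\le K$. For every $m>0$,
\[
\Cov(Y,R)\le\frac m2\Var R+\Bigl(\frac1m+K\Bigr)\bigl(\E Y+\log\E e^{-Y}\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $s=(1/m+K)^{-1}$ and $D=1-s(R-\E R)$. Then $\E D=1$ and $D\ge1-sK=s/m$. Jensen's inequality for the probability measure $D\,d\P$ gives
\[
\log\E e^{-Y}\ge\E\bigl[D\log(e^{-Y}/D)\bigr]=-\E Y+s\Cov(Y,R)-\E[D\log D]\,.
\]
Since $(x\log x)''\le m/s$ for $x\ge s/m$, Taylor's formula at $x=1$ gives $\E[D\log D]\le\frac m{2s}\Var D=\frac{ms}2\Var R$. Rearrange and divide by $s$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $nV/2\le1/a_n+O(\log(2+nV))$.
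\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:jensen} with $Y=Xu_j(t)$, $R=W(t)$ and $m=m_j$. Then $\E Y+\log\E e^{-Y}=Mu_j(t)-u_{j+1}(t)$. Integrating in $t$ and using Lemmas \ref{lem:rec} and \ref{lem:shape},
\[
m_jV\le\frac{m_jV}2+\frac{\delta_j}{m_j}+C\delta_j\,,
\]
where $C$ depends only on $L$. Consequently
\[
\frac V2\le\frac{\delta_j}{m_j^2}+C\frac{\delta_j}{m_j}\le\frac1{m_{j+1}}-\frac1{m_j}+C\log\frac{m_j}{m_{j+1}}\,.
\]
Summing over $0\le j<n$, with $m_0=\lambda$, we obtain
\begin{equation}\label{eq:sum}
\frac{nV}2\le\frac1{m_n}+C\log\frac\lambda{m_n}\qquad\text{for every }\lambda>0\,.
\end{equation}

It remains to compare $m_n$ with $a_n$ for large $\lambda$. We have
\[
\P[W_n>0]=1-e^{-u_n}+\E\bigl[e^{-\lambda W_n};\,W_n>0\bigr]\le u_n+\E\bigl[e^{-\lambda W_n};\,W_n>0\bigr]\,.
\]
If $W_n(t)>0$, then $t\in\proj Q$ for some $Q\in\cS_n$, and $W_n(t)\ge L^n|\ell(t)\cap Q|$. By scaling and $\E\#\cS_n=L^n$,
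\[
a_n-m_n\le\E\sum_{Q\in\cS_n}\int_{\proj Q}e^{-\lambda L^n|\ell(t)\cap Q|}\,dt=\int_Ie^{-\lambda\phi}\le\frac{\sqrt2}\lambda\,.
\]
The last step holds because $\phi$ is concave on $I$ with $\max\phi\ge1$, so that $|\{t\in I:\phi(t)\le x\}|\le x|I|$ for all $x>0$. Now take $\lambda=4/a_n^2$. Since $a_n\le\sqrt2$, we get $1/m_n\le1/a_n+1$. By Proposition \ref{prop:lower}, $\lambda/m_n\lesssim(1+nV)^3$. Substituting these two bounds in \eqref{eq:sum} completes the proof.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} together are Theorem \ref{thm:key}.

\section{The asymptotic value of the Favard length}\label{sec:sharp}

\subsection{Zeros of the variance}

Suppose that the model is vertically degenerate. For $1\le j\le L$ and $y\in[0,1]$, let $G_j(y)\in[0,1]$ be the proportion of the chosen square of column $j$ that lies below height $y$. Put $G_0=G_{L+1}=0$ and
\[
\beta_{\mathrm v}=\sum_{j=0}^L\int_0^1\Var\bigl(G_{j+1}(y)-G_j(y)\bigr)\,dy\,.
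\]
The term $j=0$ shows that $\beta_{\mathrm v}>0$. For horizontally degenerate models, define $\beta_{\mathrm h}$ in the same way using rows. The constant in Theorem \ref{thm:mean} is
\begin{equation}\label{eq:c}
c=\frac4{\beta_{\mathrm v}}+\frac4{\beta_{\mathrm h}}\,,
\end{equation}
where a term is omitted if the model is not degenerate in that direction.

\begin{lemma}\label{lem:V}
The function $V$ is continuous and $\pi$-periodic, and it is positive outside $\frac\pi2\mathbb Z$. We have $V(\pi/2)=0$ if and only if the model is vertically degenerate, and in that case
\[
V(\pi/2+\alpha)=\beta_{\mathrm v}\frac{|\sin\alpha|}{\cos^2\alpha}\qquad\text{for }|\alpha|<\arctan(1/L)\,.
\]
The corresponding statements hold at $\theta=0$, with horizontal degeneracy and $\beta_{\mathrm h}$.
\end{lemma}

\begin{proof}
Periodicity is clear. For any $\theta_0$ and any square $Q$, the map $\theta\mapsto|\ell(\theta,t)\cap Q|$ is continuous at $\theta_0$ for all but finitely many $t$. So $V$ is continuous by bounded convergence.

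If $\theta\notin\frac\pi2\mathbb Z$, then for an interval of $t$ the line $\ell(\theta,t)$ cuts a corner off $S_0$ and meets only one square of $\cD_1$. This square is chosen with probability $1/L\in(0,1)$, so $V(\theta)>0$. For a vertical line, $W=L|\ell\cap S_1|$ is the number of chosen squares in its column, which has mean $1$. So $V(\pi/2)=0$ exactly when each of these numbers is almost surely $1$.

Assume that this is the case, and let $0<|\alpha|<\arctan(1/L)$. A line with direction $\pi/2+\alpha$ crosses at most one of the segments $\{j/L\}\times[0,1]$, $0\le j\le L$. If it crosses none, then it misses $S_0$ or runs through a single column, and $W$ is deterministic. If it crosses at $(j/L,y)$, then it lies on one side of the segment below height $y$ and on the other side above it. Hence $W\cos\alpha$ equals $\pm(G_{j+1}(y)-G_j(y))$ plus a deterministic constant. Since $|dt|=|\sin\alpha|\,dy$, the formula follows. The horizontal case is symmetric.
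\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $a_n(\theta)=\E|\proj_\theta S_n|$ and $x=1+nV(\theta)$. Theorem \ref{thm:key} gives $1/a_n(\theta)=x/2+O(\sqrt x)$. Together with $a_n(\theta)\le\sqrt2$, this implies $a_n(\theta)\lesssim1/x$, and then
\begin{equation}\label{eq:an}
a_n(\theta)=\frac2{1+nV(\theta)}+O\bigl((1+nV(\theta))^{-3/2}\bigr)\,.
\end{equation}
If the model is non-degenerate, then $\inf V>0$ by Lemma \ref{lem:V}, and part (1) follows.

If the model is degenerate, integrate \eqref{eq:an} over a period. Directions outside fixed small neighborhoods of the zeros of $V$ contribute $O(1/n)$. At small signed distance $\alpha$ from a zero, Lemma \ref{lem:V} gives $V=\beta|\alpha|+O(|\alpha|^3)$, where $\beta$ is $\beta_{\mathrm v}$ or $\beta_{\mathrm h}$. There
\[
a_n=\frac2{1+n\beta|\alpha|}+O\Bigl(\frac1n+(1+n|\alpha|)^{-3/2}\Bigr)\,.
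\]
So each zero contributes $\frac4\beta\frac{\log n}n+O(\frac1n)$, which proves part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
By Theorem \ref{thm:mean}, $\mu_n=\E\Fav(S_n)$ satisfies $\mu_n\sim1/n$ or $\mu_n\sim(\log n)/n$ for $n\ge2$. In both cases $\mu_n\lesssim\mu_{2n}$, so Theorem \ref{thm:transfer} gives the first claim. For non-degenerate models, $n\mu_n\to\int_0^\pi2/V(\theta)\,d\theta$. Since $n(r)/\log_L(1/r)\to1$, Theorem \ref{thm:transfer} gives the second claim as well.
\end{proof}

\begin{example}
Let $L=2$, and choose one square in each column uniformly and independently. Then $\int_0^1\Var G_j(y)\,dy=1/12$ for $j=1,2$, so $\beta_{\mathrm v}=1/3$. The model is not horizontally degenerate. Hence $n\Fav(S_n)/\log n\to12$ almost surely.
\end{example}

\end{document}
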